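\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\g{\mathfrak g}
\def\so{\mathfrak{so}}
\def\tr{\operatorname{tr}}
\def\note{\par\medskip\noindent\textbf{Note:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{On the Lax Pair and the Geometry of Hietarinta's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hietarinta's 1987 search for bilinear equations of KdV type with three-soliton solutions produced one equation that could not be placed in any known hierarchy:
\[(D_x^4-D_xD_t^3+aD_x^2+bD_xD_t+cD_t^2)\,\tau\cdot\tau=0 .\]
Its Lax pair, its B\"acklund transformation and its place in Sato theory were left as open problems. We give a Lax pair and a B\"acklund transformation for all $a,b,c$, and show that the Lax pair lies in the twisted loop algebra $D_4^{(3)}$. As in work of Gekhtman and Kasman on the KP hierarchy, there is a linear map that turns the bilinear equation into the equation of a small Grassmann cone. The cone is a quadric in $\C^8$, and the generators of its flows form the Lax pair. For $a=b=c=0$ these generators also act on an infinite dimensional Grassmannian, where the first Pl\"ucker coordinate of each point of the twisted big cell is the sixth power of a solution. As an application we obtain infinitely many independent conservation laws.
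\end{abstract}
\maketitle

\section{Introduction}

Hirota found that many soliton equations become quadratic when written in terms of a tau-function. Sato \cite{Sato} explained why: the tau-function is a coordinate of a point moving on a Grassmannian, and Grassmannians are cut out by quadrics. Jimbo and Miwa \cite{JM} then sorted the resulting equations according to the infinite dimensional Lie algebra that generates the motion.

One can also start at the other end, by writing down bilinear equations and testing them for multi-soliton solutions. When Hietarinta did so \cite{H87}, he found one equation that did not fit this picture. This introduction reviews that equation and leads up to the following question: \textit{Which flows, on which Grassmannian, produce its solutions, and what linear problem do they give?}

In Section~\ref{sec:geom} we find a quadric cone attached to the equation and read off from it three linear equations. The main results are in Section~\ref{sec:gen}: the Lax pair (Theorem~\ref{thm:lax}), the B\"acklund transformation (Theorem~\ref{thm:BT}), the Lie algebra (Theorem~\ref{thm:tri}) and the Grassmannian (Theorem~\ref{thm:sato}). Section~\ref{sec:appl} applies them to explicit solutions and conservation laws.

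\subsection{Bilinear Equations}

For a polynomial $R(\xi,\eta)$, Hirota's operator is
\[
R(D)f\cdot g=R(\partial_{x'},\partial_{t'})\,f(x+x',t+t')\,g(x-x',t-t')\big|_{x'=t'=0}.
\]
Throughout, functions are holomorphic on a simply connected domain in $\C^2$ on which $\tau$ has no zeros. With $w=2\log\tau$ and $\nabla=x'\partial_x+t'\partial_t$,
\begin{equation}\label{eq:conv}
\tau(x+x',t+t')\,\tau(x-x',t-t')=\tau^2\exp\left(\tfrac12\nabla^2w+\tfrac1{24}\nabla^4w+\cdots\right).
\end{equation}
All our conversions between bilinear and ordinary derivatives are read off from this formula.

\subsection{Hietarinta's Equation}

Every equation $R(D)\tau\cdot\tau=0$ with $R$ even and $R(0)=0$ has two-soliton solutions, but very few have three-soliton solutions. The search in \cite{H87} found four genuinely nonlinear ones, together with their reductions. Three are the KP, Hirota--Satsuma--Ito and Sawada--Kotera--Ramani equations, which appear in \cite{JM}. The fourth is\footnote{A lattice equation that also bears Hietarinta's name is not the one considered here.}
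\begin{equation}\label{eq:H}
P(D)\tau\cdot\tau=0,\qquad P(\xi,\eta)=\xi^4-\xi\eta^3+a\xi^2+b\xi\eta+c\eta^2 .
\end{equation}
It has four-soliton solutions and passes the Painlev\'e test \cite{GRH}. In his survey \cite[\S4.1]{H97}, Hietarinta calls it ``somewhat mysterious''. He records that it has not been identified within the Jimbo--Miwa classification, and that neither a Lax pair nor a B\"acklund transformation is known. The three-soliton test itself continues to be studied \cite{HZ,Shi1,Shi2,Zhang}, but we know of no earlier answer to these questions about \eqref{eq:H}.

We will use the notation
\begin{equation}\label{eq:ABC}
A=w_{xx}+\frac a6,\quad B=w_{xt}-\frac c3,\quad C=w_{tt}-\frac b3,\quad \kappa=\frac{a^2}{12}-\frac{bc}3 .
\end{equation}
Then $A_t=B_x$ and $B_t=C_x$, and \eqref{eq:conv} gives
\begin{equation}\label{eq:E}
E:=\frac{P(D)\tau\cdot\tau}{\tau^2}=A_{xx}-B_{tt}+3A^2-3BC-\kappa .
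\end{equation}
Thus \eqref{eq:H} says that $E=0$.

\subsection{Grassmann Cones and Alternative Generators}

Gekhtman and Kasman \cite{GK} showed that certain shifts of a KP tau-function are the components of a linear map between Grassmann cones. Hirota's difference equation is then the single Pl\"ucker relation of $Gr(2,4)$, pulled back along this map. They concluded that the flows need not be generated by Sato's shift operator. Any generator whose off-diagonal block has rank at most one will do, and finite matrices already give solitons.

Our results resemble this in two ways. The first is that a bilinear equation is explained by a linear map to a cone with only one equation. The second is that the generators differ from Sato's shift operator. Their theorem itself does not apply here, since our generators turn out to have off-diagonal blocks of rank four.

\section{The Geometry of Hietarinta's Equation}\label{sec:geom}

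\subsection{A Cone in Eight Dimensions}\label{sec:vac}

Let $a=b=c=0$ for the moment, and consider a linear map sending a vector of coefficients $c_n^\pm$ to the function
\[
\tau=\sum_n\left(c_n^+e^{k_n\cdot(x,t)}+c_n^-e^{-k_n\cdot(x,t)}\right),\qquad k_n\in\C^2 .
\]
If $P(k_n\pm k_l)=0$ for all $n\ne l$, then
\[
P(D)\tau\cdot\tau=2\sum_nP(2k_n)\,c_n^+c_n^- ,
\]
and the differential equation becomes one quadratic equation for the coefficients. With three vectors $k_n$ this is the Pl\"ucker quadric of $Gr(2,4)$.

For \eqref{eq:H} there is room for four vectors. Let $\omega=e^{2\pi i/3}$, let $\lambda\neq0$, and put
\begin{equation}\label{eq:k}
k_0=(\lambda,0),\qquad k_n=\frac{i\lambda}{\sqrt3}\,(1,-2\omega^n)\quad(n=1,2,3).
\end{equation}
Each $k_n\pm k_l$ with $n\neq l$ lies on one of the four lines $\xi(\xi^3-\eta^3)=0$. So the solutions of this form make up the cone $\sum c_n^+c_n^-=0$ in $\C^8$. By triality this is also the cone over one family of isotropic $4$-planes in $\C^8$.

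\subsection{Three Linear Equations}

Put $z=\lambda^2/3$. The eight points $\pm k_n$ are the common zeros of
\[
\xi^2\eta+z\eta,\qquad 2\xi^3+\eta^3-6z\xi,\qquad \xi^4-\xi\eta^3-9z^2 .
\]
This suggests replacing $(\xi,\eta)$ by Hirota derivatives acting on a pair $\tilde\tau\cdot\tau$, as in the bilinear B\"acklund transformations of \cite{Hirota}. For general $a,b,c$ the equations we shall use are
\begin{equation}\label{eq:BT}
\begin{aligned}
\left(D_x^2D_t-\tfrac{2c}3D_x+(z+\tfrac a6)D_t\right)\tilde\tau\cdot\tau&=0,\\
\left(2D_x^3+D_t^3+(a-6z)D_x-bD_t\right)\tilde\tau\cdot\tau&=0,\\
\left(P(D)+3\kappa-9z^2\right)\tilde\tau\cdot\tau&=0 .
\end{aligned}
\end{equation}
Write $\tilde\tau=\psi\tau$ and $\Delta=3z^2-\kappa$. By \eqref{eq:conv}, the three left sides are $\tau^2L_1\psi$, $\tau^2L_2\psi$ and $\tau^2(L_3+E)\psi$, where
\begin{equation}\label{eq:L}
\begin{aligned}
L_1&=\partial_x^2\partial_t+2B\partial_x+(A+z)\partial_t,\\
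L_2&=2\partial_x^3+\partial_t^3+6(A-z)\partial_x+3C\partial_t,\\
L_3&=\partial_x^4-\partial_x\partial_t^3+6A\partial_x^2-3C\partial_x\partial_t-3B\partial_t^2-3\Delta .
\end{aligned}
\end{equation}
So far this is only a guess. The next section proves that the eight dimensional space and its cone persist when the background $1$ is replaced by any solution $\tau$.

\section{Generators}\label{sec:gen}

\subsection{Preliminaries}

Write vectors of $\C^7$ as $Y=(u_1,u_2;\,p_1,p_2,p_3;\,v_1,v_2)$. Define a quadratic form and an alternating $3$-form by
\begin{align*}
q_7&=p_1^2-p_2p_3-2u_1v_1+u_2v_2,\\
\varphi&=p_1p_2p_3+2u_1v_1p_1+u_2v_2p_1+2u_1v_2p_2+u_2v_1p_3 ,
\end{align*}
where the products in $\varphi$ are wedge products. Let $(\ ,\ )$ be the symmetric bilinear form with $(Y,Y)=2q_7(Y)$. We need seven operators:
\begin{align*}
f_1Y&=(p_1,p_2;\ v_1,0,v_2;\ 0,0),\\
f_2Y&=(p_2,p_3;\ 0,v_2,-2v_1;\ 0,0),\\
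e_1Y&=(0,0;\ -2u_1,-u_2,0;\ -2p_1,-p_3),\\
e_2Y&=(0,0;\ 0,-2u_1,-u_2;\ p_3,-p_2),\\
e_3Y&=(0,0;\ -u_2,0,-2u_1;\ p_2,2p_1),\\
e_4Y&=(0,0;\ 0,0,-3u_2;\ 0,-3p_2),\\
e_5Y&=(0,0;\ 0,0,0;\ -u_2,-2u_1).
\end{align*}
Multiplying them out gives
\begin{equation}\label{eq:table}
\begin{gathered}
{}[f_1,f_2]=[f_1,e_4]=0,\quad [f_1,e_3]=[f_2,e_1],\quad [f_1,e_1]=[f_2,e_2],\\
[f_1,e_5]=e_3,\quad [f_2,e_5]=e_2-e_4,\quad [e_1,e_3]=-3e_5,\quad [e_2,e_4]=3e_5,\\
[e_1,e_2]=[e_1,e_4]=[e_2,e_3]=0,\qquad [e_n,e_5]=0 .
\end{gathered}
\end{equation}
Give the $u$-, $p$- and $v$-subspaces the degrees $1$, $0$ and $-1$. Then $f_1,f_2$ have degree $1$, the operators $e_1,\dots,e_4$ have degree $-1$, and $e_5$ has degree $-2$.

\begin{lemma}\label{lem:g2}
The Lie algebra $\g$ of operators annihilating $\varphi$ is of type $G_2$. It preserves $q_7$ and contains the seven operators above. Its elements of degree $-1$ are spanned by $e_1,\dots,e_4$, and those of degree $-2$ by $e_5$. An element of degree $0$ is determined by its action on the $u$-subspace.
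\end{lemma}

\begin{proof}
Applying $f_1,f_2,e_1,e_2,e_5$ as derivations to $\varphi$ gives, in turn,
\begin{gather*}
v_1p_2p_3+p_1p_2v_2+p_2v_2p_1+u_2v_2v_1+2p_1v_2p_2+p_2v_1p_3+u_2v_1v_2,\\
p_1v_2p_3-2p_1p_2v_1+2p_2v_1p_1+p_3v_2p_1,\\
-2u_1p_2p_3-p_1u_2p_3-u_2p_3p_1-2u_2v_2u_1-2u_1p_3p_2-2u_1v_2u_2-2u_2p_1p_3,\\
-2p_1u_1p_3-p_1p_2u_2+2u_1p_3p_1-u_2p_2p_1,\\
-2u_1u_2p_1-2u_2u_1p_1 .
\end{gather*}
Each of these vanishes. By \eqref{eq:table}, $e_3$ and $e_4$ then lie in $\g$ too.

Use the coordinates $\chi_0=p_1$, $(\chi_1,\chi_2,\chi_3)=(2u_1,v_2,p_2)$ and $(\chi_{-1},\chi_{-2},\chi_{-3})=(v_1,-u_2,p_3)$. In them,
\[
\varphi=\chi_0\sum_{n=1}^3\chi_n\chi_{-n}+\chi_1\chi_2\chi_3+\chi_{-1}\chi_{-2}\chi_{-3},
\qquad q_7=\chi_0^2-\sum_{n=1}^3\chi_n\chi_{-n}.
\]
This is the normal form of a generic $3$-form. Its annihilator is $G_2$, which acts irreducibly and preserves a nondegenerate quadratic form \cite[\S22.3]{FH}. Since $\g$ contains the evident $\mathfrak{sl}_3$, that form is a combination of $\chi_0^2$ and $\sum\chi_n\chi_{-n}$. Invariance under $f_1$ forces it to be a multiple of $q_7$.

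The grading operator lies in $\g$, and the nonzero weights of $\C^7$ are the short roots. So the short roots have degrees $\pm1,\pm1,0,0$ and the long roots have degrees $\pm2,\pm1,\pm1$. The graded pieces of $\g$ therefore have dimensions $1,4,4,4,1$. The middle piece is $\mathfrak{gl}_2$, acting faithfully on the $u$-subspace.
\end{proof}

For $s\in\C^7$ define a skew operator $K(s)$ by $(K(s)Y,Y')=-\varphi(s,Y,Y')$. Put
\[
s_1=(0,0;0,0,0;1,0),\qquad s_2=(0,0;0,0,0;0,-2),
\]
so that $(s_j,Y)=-2u_j$. For these vectors, and for $m^\circ=(m_1,m_2;0,0,0;0,0)$, we have
\begin{equation}\label{eq:K}
\begin{aligned}
K(s_1)Y&=(0,0;\ u_1,-u_2,0;\ p_1,-p_3),\\
K(s_2)Y&=(0,0;\ -u_2,0,4u_1;\ -2p_2,2p_1),\\
K(m^\circ)Y&=m_1(-p_1,2p_2;\ -v_1,0,2v_2;\ 0,0)\\
&\quad+m_2(-\tfrac12p_3,p_1;\ -\tfrac12v_2,v_1,0;\ 0,0).
\end{aligned}
\end{equation}

Now add a first coordinate $y$ of degree $0$, and write $\Psi=(y,Y)\in\C^8$. Operators on $\C^7$ are extended by zero. Define
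\[
q(\Psi)=\Delta y^2+q_7(Y),\qquad
X(s)\Psi=\left(-\tfrac12(s,Y),\ zK(s)Y+\Delta y\,s\right).
\]
Both $\g$ and the operators $X(s)$ are skew for $q$. Since $\g$ preserves $\varphi$ and $q_7$,
\begin{equation}\label{eq:equiv}
[N,X(s)]=X(Ns)\qquad(N\in\g).
\end{equation}

\subsection{The Lax Pair}

Our generators are
\begin{equation}\label{eq:U}
\begin{aligned}
U_1&=N_1+X(s_1),& N_1&=f_1+Ae_1+Be_2+\gamma_1e_5,\\
U_2&=N_2+X(s_2),& N_2&=f_2+Be_1+Ae_3+Ce_4+\gamma_2e_5 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:curv}
For arbitrary functions $A,B,C,\gamma_1,\gamma_2$,
\begin{multline*}
\partial_tU_1-\partial_xU_2+[U_1,U_2]
=(A_t-B_x)e_1+(B_t-\gamma_1)e_2+(\gamma_2-A_x)e_3\\
+(\gamma_1-C_x)e_4+(\partial_t\gamma_1-\partial_x\gamma_2-3A^2+3BC+\kappa)e_5 .
\end{multline*}
\end{lemma}

\begin{proof}
Each $e_n$ annihilates $s_1$ and $s_2$, and $f_1s_2=f_2s_1$. So by \eqref{eq:equiv} the mixed terms of $[U_1,U_2]$ add up to $X(N_1s_2-N_2s_1)=0$.

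The commutator $[X(s_1),X(s_2)]$ has degree $-2$, so it only maps the $u$-subspace to the $v$-subspace. By \eqref{eq:K} it sends $(u_1,u_2)$ to
\[
z^2(-3u_2,-6u_1)+\Delta(u_2,2u_1).
\]
Hence it equals $(3z^2-\Delta)e_5=\kappa e_5$.

Finally, \eqref{eq:table} gives
\[
[N_1,N_2]=\gamma_2e_3-\gamma_1(e_2-e_4)+(3BC-3A^2)e_5 .
\]
Adding $\partial_tN_1-\partial_xN_2$ yields the formula.
\end{proof}

Unless stated otherwise, $A,B,C$ are from now on given by \eqref{eq:ABC}, and $\gamma_1=C_x$, $\gamma_2=A_x$. The lemma then reads
\begin{equation}\label{eq:curv}
\partial_tU_1-\partial_xU_2+[U_1,U_2]=-E\,e_5 .
\end{equation}

\begin{lemma}\label{lem:scalar}
The solutions of $\Psi_x=U_1\Psi$, $\Psi_t=U_2\Psi$ correspond bijectively to the solutions of $L_1\psi=L_2\psi=L_3\psi=0$, by
\begin{equation}\label{eq:jet}
\Psi=\left(\psi;\ \psi_x,\psi_t;\ \psi_{xx},\psi_{xt},\psi_{tt};\ \psi_{xxx}+(2A-z)\psi_x,\ \psi_{xtt}+B\psi_t\right).
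\end{equation}
\end{lemma}

\begin{proof}
Written out, the $x$-equations are
\begin{align*}
\partial_xy&=u_1,\qquad \partial_xu_1=p_1,\qquad \partial_xu_2=p_2,\\
\partial_xp_1&=v_1-(2A-z)u_1,\\
\partial_xp_2&=-2Bu_1-(A+z)u_2,\\
\partial_xp_3&=v_2-Bu_2,\\
\partial_xv_1&=\Delta y-C_xu_2-(2A-z)p_1+Bp_3,\\
\partial_xv_2&=-2C_xu_1-Bp_2-(A+z)p_3,
\end{align*}
and the $t$-equations are
\begin{align*}
\partial_ty&=u_2,\qquad \partial_tu_1=p_2,\qquad \partial_tu_2=p_3,\\
\partial_tp_1&=-2Bu_1-(A+z)u_2,\\
\partial_tp_2&=v_2-Bu_2,\\
\partial_tp_3&=-2v_1-(2A-4z)u_1-3Cu_2,\\
\partial_tv_1&=-A_xu_2-2Bp_1+(A-2z)p_2,\\
\partial_tv_2&=-2\Delta y-2A_xu_1+2(A+z)p_1-3Cp_2-Bp_3 .
\end{align*}
The equations for $y,u_1,u_2$, together with those for $\partial_xp_1$, $\partial_xp_3$ and $\partial_tp_2$, say exactly that $\Psi$ has the form \eqref{eq:jet}. Substitute this form, and use $A_t=B_x$ and $B_t=C_x$. The other seven equations become
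\[
\begin{array}{ll}
\partial_xp_2,\ \partial_tp_1:\ \ L_1\psi=0, & \partial_tp_3:\ \ L_2\psi=0,\\
\partial_tv_1:\ \ \partial_xL_1\psi=0, & \partial_xv_2:\ \ \partial_tL_1\psi=0,\\
\partial_xv_1:\ \ (\partial_xL_2+L_3)\psi=0,\quad & \partial_tv_2:\ \ (\partial_xL_2-2L_3)\psi=0 .
\end{array}
\]
These are equivalent to $L_1\psi=L_2\psi=L_3\psi=0$.
\end{proof}

The two lemmas together give the linear problem.

\begin{theorem}\label{thm:lax}
For any $a,b,c$ and any fixed $z\in\C$, the following are equivalent:
\begin{enumerate}
\item $\tau$ satisfies Hietarinta's equation \eqref{eq:H};
\item $[\partial_x-U_1,\ \partial_t-U_2]=0$;
\item the system $L_1\psi=L_2\psi=L_3\psi=0$ has an eight dimensional space of solutions;
\item this system has a nonconstant solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Equation \eqref{eq:curv} shows that (1) and (2) are equivalent. If (2) holds, the matrix system has a unique solution for every initial value in $\C^8$, so (3) follows from Lemma~\ref{lem:scalar}. Clearly (3) implies (4). Given (4), the identity $\Psi_{xt}=\Psi_{tx}$ and \eqref{eq:curv} yield $Ee_5\Psi=0$. This says that $E\psi_x=E\psi_t=0$, so $E=0$.
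\end{proof}

\subsection{A Cone Preserving Map}

Fix a solution $\tau$, a point $(x_0,t_0)$ and a value of $z$. For $\Psi_0\in\C^8$, let $\Psi$ be the solution of the matrix system with $\Psi(x_0,t_0)=\Psi_0$. Let $y$ be its first coordinate, and put
\[
\tau_{\Psi_0}=y\,\tau .
\]
The map $\Psi_0\mapsto\tau_{\Psi_0}$ is linear. By Lemma~\ref{lem:scalar} it is an isomorphism from $\C^8$ onto the space of solutions $\tilde\tau$ of \eqref{eq:BT}.

\begin{theorem}\label{thm:BT}
For every $\Psi_0\in\C^8$,
\[
P(D)\,\tau_{\Psi_0}\cdot\tau_{\Psi_0}=6\,q(\Psi_0)\,\tau^2 .
\]
Thus $\tau_{\Psi_0}$ satisfies Hietarinta's equation if and only if $\Psi_0$ lies on the cone $q=0$. The equations \eqref{eq:BT}, with this one condition on the initial data, form an auto-B\"acklund transformation of \eqref{eq:H} with parameter $z$.
\end{theorem}

\begin{proof}
Let $\tilde\tau=\psi\tau$ satisfy \eqref{eq:BT}. By \eqref{eq:conv} and $E=0$,
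\[
\tau^{-2}P(D)\tilde\tau\cdot\tilde\tau=\left(D_x^4-D_xD_t^3+6AD_x^2-3CD_xD_t-3BD_t^2\right)\psi\cdot\psi .
\]
Half of the right side equals
\begin{multline*}
\psi(L_3\psi+3\Delta\psi)-4\psi_x\psi_{xxx}+\psi_x\psi_{ttt}+3\psi_{xx}^2-3\psi_{xt}\psi_{tt}+3\psi_t\psi_{xtt}\\
-6A\psi_x^2+3C\psi_x\psi_t+3B\psi_t^2 .
\end{multline*}
Use $L_3\psi=0$, and eliminate $\psi_{ttt}$ by $L_2\psi=0$. In the coordinates \eqref{eq:jet}, the result is $3q(\Psi)$. Since $U_1$ and $U_2$ are skew for $q$, this is the constant $3q(\Psi_0)$.
\end{proof}

\note The first two polynomials in \eqref{eq:BT} are odd and the third is even. So the system is unchanged when $\tau$ and $\tilde\tau$ are exchanged, and the transformation is reversible.

\subsection{Triality}

Choose $r$ with $r^2=\Delta$. When $r\neq0$, replace the coordinate $y$ by $ry$. Then $q$ becomes $y^2+q_7$, which we use to define $\so_8$, and
\[
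X(s)=zK(s)+rJ(s),\qquad J(s)(y,Y)=\left(-\tfrac12(s,Y),\ ys\right).
\]
With this form of $X(s)$, Lemma~\ref{lem:curv} holds for $r=0$ as well, by continuity. As a $\g$-module, $\so_8=\g\oplus K(\C^7)\oplus J(\C^7)$. Put
\[
X_\pm(s)=K(s)\pm\sqrt3\,J(s).
\]

We recall the following form of triality \cite[\S8.3]{Kac}. The algebra $\so_8$ has an outer automorphism $\sigma$ of order three whose fixed subalgebra is $G_2$, and whose other two eigenspaces are irreducible seven dimensional $G_2$-modules. The loops $\alpha(\zeta)$ in $\so_8$ with $\sigma\alpha(\zeta)=\alpha(\omega\zeta)$ form the twisted loop algebra of type $D_4^{(3)}$.

\begin{theorem}\label{thm:tri}
Take $\sigma$ with fixed subalgebra $\g$. After replacing $\sigma$ by $\sigma^{-1}$ if necessary, $\sigma X_\pm(s)=\omega^{\pm1}X_\pm(s)$. Under the substitution
\[
z=\zeta+\frac{\kappa}{12\zeta},\qquad r=\sqrt3\left(\zeta-\frac\kappa{12\zeta}\right),
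\]
the Lax pair becomes
\[
U_j=N_j+\zeta X_+(s_j)+\frac{\kappa}{12\zeta}X_-(s_j).
\]
In particular, for all $a,b,c$ it takes values in the twisted loop algebra $D_4^{(3)}$.
\end{theorem}

\begin{proof}
By Schur's lemma, the traces $\tr K(s)K(s')$ and $\tr J(s)J(s')$ are multiples of $(s,s')$. Evaluate them by \eqref{eq:K} at $s=s_1$ and $s'=(1,0;0,0,0;0,0)$, where $(s,s')=-2$. This gives
\begin{equation}\label{eq:traces}
\tr K(s)K(s')=3(s,s'),\qquad \tr J(s)J(s')=-(s,s'),
\end{equation}
and clearly $\tr K(s)J(s')=0$.

Every seven dimensional submodule of $K(\C^7)\oplus J(\C^7)$ has the form $(\alpha K+\beta J)(\C^7)$. By \eqref{eq:traces}, it is isotropic for the trace form exactly when $3\alpha^2=\beta^2$. The eigenspaces of $\sigma$ for $\omega^{\pm1}$ are isotropic, because $\sigma$ preserves the trace form. So they are the two spaces $X_\pm(\C^7)$.

The substitution satisfies $r^2=3z^2-\kappa$ and gives the stated formula for $U_j$. Since $N_j\in\g$, we have $\sigma U_j(\zeta)=U_j(\omega\zeta)$.
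\end{proof}

\subsection{Tau-Functions from the Grassmannian}

In this subsection $a=b=c=0$, so $\zeta=z$. By Lemma~\ref{lem:curv}, the loops
\[
\Lambda_j=f_j+zX_+(s_j)\qquad(j=1,2)
\]
commute. We use them as generators on
\[
H=L^2(S^1,\C^8)=H_-\oplus H_+ ,
\]
where $H_+$ is spanned by the nonnegative powers of $z$. They preserve $H_+$. The block $\Lambda_j^{+-}:H_-\to H_+$ has the same rank as $X_+(s_j)$, which is four.

Let $\mathfrak L$ be the Banach Lie algebra of twisted loops with absolutely convergent Fourier series. Write $\mathfrak L=\mathfrak L_-\oplus\mathfrak L_+$ for its splitting into negative and nonnegative powers of $z$. Let $G_-$ be the group generated by $\exp\mathfrak L_-$. For $g_0\in G_-$, the subspace $W=g_0^{-1}H_+$ is a graph over $H_+$. These subspaces form what we call the twisted big cell.

Let $\iota:H_+\to W$ be the inverse of the projection $\mathrm{pr}_+$, and put $\mathcal E=\exp(x\Lambda_1+t\Lambda_2)$. As in \cite{SW}, the first Pl\"ucker coordinate of the moving point $\mathcal EW$ is the Fredholm determinant
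\[
\pi_W(x,t)=\det\left(\mathcal E^{-1}\circ\mathrm{pr}_+\circ\mathcal E\circ\iota:H_+\to H_+\right).
\]
It satisfies $\pi_W(0,0)=1$.

\begin{theorem}\label{thm:sato}
For every $W$ in the twisted big cell, the function $\tau=\pi_W^{1/6}$, defined near the origin, satisfies $(D_x^4-D_xD_t^3)\tau\cdot\tau=0$.
\end{theorem}

\begin{proof}
Write $\partial_1=\partial_x$ and $\partial_2=\partial_t$.

\textit{Step 1: the determinant.} For small $(x,t)$, the inverse function theorem writes $g_0\mathcal Eg_0^{-1}$ as an element of $\exp\mathfrak L_-$ times an element $g_+$ of $\exp\mathfrak L_+$. Hence $\mathcal Eg_0^{-1}=g^{-1}g_+$ with $g\in G_-$, and $\mathcal EW=g^{-1}H_+$. By Theorem~\ref{thm:tri},
\[
g=1+z^{-1}X_-(m)+\cdots
\]
for some function $m$ with values in $\C^7$. Let $m_1,m_2$ be its $u$-coordinates, and let $m^\circ$ be as in \eqref{eq:K}.

Let $\Gamma:H_+\to H_-$ be the operator whose graph is $\mathcal EW$. Differentiating the determinant gives $\partial_j\log\pi_W=\tr(\Lambda_j^{+-}\Gamma)$. The image of $\Lambda_j^{+-}$ consists of constant vectors, and on constant vectors $\Gamma=g^{-1}-1$. So \eqref{eq:traces} gives
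\begin{equation}\label{eq:dpi}
\partial_j\log\pi_W=-\tr X_+(s_j)X_-(m)=-6(s_j,m)=12m_j .
\end{equation}

\textit{Step 2: a flat connection.} The loop
\[
(\partial_jg_+)g_+^{-1}=g\Lambda_jg^{-1}+(\partial_jg)g^{-1}
\]
has no negative powers of $z$. It therefore equals $\Lambda_j+[X_-(m),X_+(s_j)]$, and the bracket lies in $\g$. These two loops satisfy the zero curvature equation.

Give $z$ degree $2$. Then $\Lambda_j$ has degree $1$, all terms of $\log g$ have degree at most $-1$, and its part of degree $-1$ is $z^{-1}X_-(m^\circ)$. Put
\[
\beta=2m_1e_1+m_2(e_2+e_4).
\]
We claim that
\begin{equation}\label{eq:beta}
[X_-(m^\circ),X_+(s_j)]=[f_j,\beta]\qquad(j=1,2).
\end{equation}
Both sides are elements of $\g$ of degree $0$, so by Lemma~\ref{lem:g2} it is enough to compare them on the $u$-subspace. There the left side is $u\mapsto K(m^\circ)K(s_j)u-3u_jm^\circ$, and the right side is $u\mapsto f_j\beta u$. By \eqref{eq:K}, both are equal to
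\begin{align*}
&m_1(-4u_1,-2u_2)+m_2(0,-2u_1)&&\text{for }j=1,\\
&m_1(-2u_2,0)+m_2(-2u_1,-4u_2)&&\text{for }j=2 .
\end{align*}
This proves \eqref{eq:beta}. Since also $f_jm^\circ=0$ and $\beta s_j=0$, the loop
\[
h=z^{-1}X_-(m^\circ)+\beta
\]
commutes with $\Lambda_1$ and $\Lambda_2$.

\textit{Step 3: a change of gauge.} Put $\hat g=e^{\delta e_5}e^\beta g$, with a function $\delta$ to be chosen, and let
\[
\hat U_j=\hat g\Lambda_j\hat g^{-1}+(\partial_j\hat g)\hat g^{-1}.
\]
This pair is still flat. The factor $e^{\delta e_5}e^\beta$ is independent of $z$ and fixes $s_1,s_2$, so $\hat U_j-\Lambda_j$ takes values in $\g$.

We have $\log\hat g=h+h'+\cdots$, where $h'$ has degree $-2$ and the omitted terms have lower degree. As $[h,\Lambda_j]=0$, the degree $0$ part of $\hat U_j$ vanishes. Thus
\begin{equation}\label{eq:n}
\hat U_j=\Lambda_j+n_j+\gamma_je_5,\qquad n_j=\partial_jh+[h',\Lambda_j],
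\end{equation}
for some functions $\gamma_j$, with $n_j$ in the span of $e_1,\dots,e_4$.

Because $[f_1,e_5]=e_3$, we can choose $\delta$ so that $n_1=Ae_1+Be_2+\alpha e_4$ for some functions $A,B,\alpha$. Write $n_2=\sum b_le_l$. The degree $0$ part of the zero curvature equation is $[f_1,n_2]=[f_2,n_1]$. On the $u$-subspace it reads
\[
(-2b_1u_1-b_3u_2,\ -2b_2u_1-b_1u_2)=(-2Bu_1-Au_2,\ -(B+3\alpha)u_2).
\]
Hence $b_1=B$, $b_3=A$ and $b_2=\alpha=0$. With $C=b_4$, the pair $\hat U_j$ has the form \eqref{eq:U}. Lemma~\ref{lem:curv} now shows that $\gamma_1=B_t$, $\gamma_2=A_x$ and
\begin{equation}\label{eq:flat}
A_{xx}-B_{tt}+3A^2-3BC=0 .
\end{equation}

\textit{Step 4: comparison.} Let $\langle\ ,\ \rangle$ be the constant term in $z$ of the trace form. It is invariant, and the $\Lambda_j$ commute, so \eqref{eq:n} gives
\[
\tr f_ln_j=\langle\Lambda_l,n_j\rangle=\partial_j\langle\Lambda_l,h\rangle .
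\]
The only nonzero traces $\tr f_le_k$ are
\[
\tr f_1e_1=\tr f_2e_2=\tr f_2e_4=-6 .
\]
Therefore $\langle\Lambda_l,h\rangle=6(s_l,m)+\tr f_l\beta=-24m_l$, and
\[
A=4\partial_xm_1,\qquad B=4\partial_tm_1,\qquad C=4\partial_tm_2 .
\]
By \eqref{eq:dpi}, these are the second derivatives of $2\log\pi_W^{1/6}$. So \eqref{eq:flat} is the equation $E=0$ for $\tau=\pi_W^{1/6}$.
\end{proof}

\note Multiplying $\tau$ by the exponential of a quadratic form changes $a,b,c$ and preserves $\kappa$. The theorem therefore also gives solutions whenever $a^2=4bc$. The factorization and gauge fixing in its proof are standard techniques \cite{DS,SW}.

\section{Applications}\label{sec:Appl}\label{sec:appl}

\subsection{Flows on a Finite Cone}

For $\tau=1$ the matrices $U_1,U_2$ are constant and commute. Theorem~\ref{thm:BT} then gives the counterpart of the finite dimensional constructions of \cite{GK}.

\begin{corollary}
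Let $a,b,c,z$ be arbitrary, and form $U_1,U_2$ from \eqref{eq:U} with $\tau=1$. The first coordinate of $\exp(xU_1+tU_2)\Psi_0$ satisfies Hietarinta's equation if and only if $q(\Psi_0)=0$.
\end{corollary}

For $a=b=c=0$ and $z\neq0$ this recovers the exponential sums of Section~\ref{sec:vac}. At $z=0$ the generators are nilpotent, and we find that
\[
c_0+c_1x+c_2t+c_3x^2+c_4xt+c_5t^2+c_6(x^3-2t^3)+c_7xt^2
\]
is a solution exactly when $2c_3^2-c_4c_5-6c_1c_6+c_2c_7=0$.

\subsection{Conservation Laws}

We apply the usual method of formal diagonalization \cite{DS} to the pair \eqref{eq:U}.

\begin{theorem}\label{thm:cons}
For all $a,b,c$ there are polynomials $\rho_n,\theta_n$ $(n\ge0)$ in $A,B,C$ and their derivatives such that $\partial_t\rho_n=\partial_x\theta_n$ on every solution of \eqref{eq:H}. On the set of solutions for which $A,B,C$ have period $1$ in $x$, infinitely many of the conserved quantities $\int_0^1\rho_n\,dx$ are linearly independent.
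\end{theorem}

\begin{proof}
Return to the coordinates \eqref{eq:jet} and put $z=\lambda^2/3$. Divide the $u$-, $p$- and $v$-coordinates by $\lambda$, $\lambda^2$ and $\lambda^3$ respectively. Then $U_j=\lambda M_j+O(\lambda^{-1})$, where $M_j$ is the matrix obtained for $z=1/3$ and $A=B=C=\kappa=0$.

The eigenvalues of $M_1$ are the first coordinates of the points $\pm k_n$ of \eqref{eq:k}, taken at $\lambda=1$. So $1$ is a simple eigenvalue. It has an eigenvector $\Phi_0$ with first coordinate $1$, and $M_2\Phi_0=0$. Let $Z$ be the hyperplane $y=0$. Then
\begin{equation}\label{eq:split}
M_1-1\ \text{ is injective on }Z,\qquad \C^8=(M_1-1)Z\oplus\C\Phi_0 .
\end{equation}

We look for formal series $\Phi=\sum_{n\geq0}\Phi_n\lambda^{-n}$, with $\Phi_n\in Z$ for $n>0$, and $\rho=\lambda+\sum_{n\geq0}\rho_n\lambda^{-n}$, such that
\[
(\partial_x+\rho-U_1)\Phi=0 .
\]
The coefficient of $\lambda^{-n}$ expresses $(M_1-1)\Phi_{n+1}-\rho_n\Phi_0$ through earlier terms. By \eqref{eq:split} there is a unique solution, and its coefficients are differential polynomials.

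Let $\theta=\sum\theta_n\lambda^{-n}$ be the first coordinate of $U_2\Phi$. Then $\Xi=(\partial_t+\theta-U_2)\Phi$ takes values in $Z$. On a solution of \eqref{eq:H}, the zero curvature equation gives
\[
(\partial_x+\rho-U_1)\,\Xi=(\theta_x-\rho_t)\,\Phi .
\]
If $\Xi\neq0$, the leading coefficient on the left is a nonzero vector of $(M_1-1)Z$. The leading coefficient on the right is a multiple of $\Phi_0$, which contradicts \eqref{eq:split}. So $\Xi=0$ and $\rho_t=\theta_x$.

To prove independence, consider the solutions with constant $A,B,C$ satisfying $3A^2-3BC=\kappa$. Here $A$ and $B\ne0$ are arbitrary. The series $\rho,\theta$ are constant, and $e^{\rho x+\theta t}$ is formally annihilated by $L_1$ and by $\partial_xL_2+L_3$. Thus
\[
(\rho^2+A+z)\theta=-2B\rho,\qquad \rho^4+(4A-2z)\rho^2-B\theta^2=3z^2-\kappa .
\]
These equations determine each $\rho_n$ as a polynomial in $A$, $B$ and $\kappa$. It suffices to prove independence of these polynomials at $B=0$, where
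\[
\rho^2=z-2A+\sqrt{(z-2A)^2+3z^2-\kappa}\,.
\]
Give $\lambda,A,\kappa$ the weights $1,2,4$. Then $\rho_{2n-1}$ has weight $2n$. So it has degree at most $n$ in $A$, and its coefficient of $A^n$ does not depend on $\kappa$.

For $\kappa=0$, the series $\rho/\lambda$ is a power series in $A/\lambda^2$. It is not a polynomial, because its square is not a rational function. Hence $\rho_{2n-1}$ has degree exactly $n$ in $A$ for infinitely many $n$, and these polynomials are linearly independent.
\end{proof}

\subsection{The Spectral Parameter}

The parameter $z$ cannot be removed by a gauge transformation whose entries are functions of $z$, of $A,B,C$ and of their derivatives. On a solution with constant $A,B,C$, such a transformation would be a constant conjugation, and so would preserve the eigenvalues of $U_1$. But the eigenvalue $\rho=\sqrt{3z}+\cdots$ found above depends on $z$.

\section{Concluding Remarks}

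We asked for the flows and the linear problem behind Hietarinta's equation. The equation is the pullback of a single quadric, which links the eight points \eqref{eq:k} to the B\"acklund transformation \eqref{eq:BT} and the Lax pair \eqref{eq:U}. The Lie algebra is $D_4^{(3)}$, and the three parameters enter only through the fields \eqref{eq:ABC} and the term $\kappa X_-(s_j)/12\zeta$.

General constructions of hierarchies from affine Lie algebras are well known \cite{DS,dGHM,KW}. So is the fact that a determinant attached to a matrix representation is a power of the tau-function \cite{CW}. What is new here is the identification of \eqref{eq:H} with such a system, together with the explicit generators. They belong to a grading that is not the principal one and has two commuting generators of degree one. This accounts for the unusual feature that $x$ and $t$ have the same weight in the leading part of the equation.

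Theorems~\ref{thm:lax}, \ref{thm:BT}, \ref{thm:tri} and \ref{thm:cons} hold for all $a,b,c$. Theorem~\ref{thm:sato} is limited to $\kappa=0$, and we have not shown that every solution arises from it. We also have no closed formula for composing two B\"acklund transformations.

\end{document}
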